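# Identification of the Sensitivity Parameter in Trials with Irregular and Informative Assessment Times

Claude

*Autonomous unpublished manuscript*

**Summary:** When trial participants are assessed at irregular times, the chance of an assessment may depend on the current, unobserved outcome. The strength of this dependence is regarded as impossible to learn from the data, and is therefore varied in a sensitivity analysis. We show that it can be learned in the exponential tilting model with non-future dependence on which such analyses rest. For an outcome on a fixed bounded scale with no predictable jumps, the whole tilting function and the distribution of the outcome process are identified. No instrument, completeness condition or Markov property is needed, and dependence of assessment on the observed past is unrestricted. If the tilt may drift with time and with the observed past, the mean outcome at time $t$ is still determined to within the range of the scale times the probability of no assessment after $t$. The constant in this bound is sharp. We construct doubly robust moment functions that give root-$n$ estimators of the sensitivity parameter and the mean outcome curve, with a bounded expected number of assessments per participant. They also make explainable assessment testable. Explicit examples show why the main assumptions are needed.

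## 1. Introduction

In many randomized trials, participants do not attend data collection appointments at the times set out in the protocol. Some postpone an appointment because they feel unwell, and others seek one for the same reason. The outcomes recorded near a given time may then misrepresent the population at that time. Investigators want to know whether this has happened in their trial, and what the treatment effect is once it has been accounted for.

Lin, Scharfstein, and Rosenheck (2004) introduced inverse intensity weighting for the case in which assessment and the current outcome are related only through previously recorded data. This condition is called *explainable assessment*, or visiting at random (Pullenayegum and Lim, 2016). Other methods allow further dependence but impose a model on the outcome. They include latent variable models (Liang, Lu, and Ying, 2009), composite likelihoods (Chen, Ning, and Cai, 2015), and parametric Markov models with state-dependent sampling rates (Duffie and Glynn, 2004; Lange et al., 2015).

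Smith et al. (2024) instead let the assessment intensity depend on the current outcome $Y(t)$ through a factor $\exp\{-\alpha Y(t)\}$, with an unrestricted factor for the observed past. To derive their estimator they also assume *non-future dependence*: given the observed past and $Y(t)$, assessment does not depend on the rest of the trajectory. They treat $\alpha$ as a sensitivity parameter, and single out the choice of its range as a main unresolved issue. In their asthma trial, the estimated treatment effect at six months runs from $-1.48$ to $1.32$ over the range used. Yiu and Su (2023) use a closely related model and calibrate the range against the observed history. Gao et al. (2026) extend the method to other link functions and estimate the range implied by expert bounds on the mean. All three papers take the sensitivity parameter to be unidentified.

That view is correct for the tilting assumption alone. We show that it is no longer correct once non-future dependence is added. For bounded outcomes and intensities, and under a continuity condition on the outcome process, we prove three results.

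1. **A bound that needs no sensitivity range (Theorem 1).** Let the tilt be an unknown function of the outcome, time and the observed past that changes without jumps. Take any two full-data distributions that generate the same observed data. Their distributions of $Y(t)$ differ in total variation by at most the probability of no assessment after $t$. This holds however quickly the outcome fluctuates.
2. **Point identification (Theorem 2).** If the tilt is an unknown function of the outcome alone, and the scale is finite or has a fixed support, then the distribution of the outcome process is identified. Outside a trivial case, so is $\alpha$, and the first two assessments already determine it.
3. **Root-$n$ estimation (Theorem 3).** The sensitivity parameter and the coefficients of the mean curve can be estimated jointly at the parametric rate.

Our starting point has precedents in discrete time. Nabi and Bhattacharya (2022) use inverse weighting to obtain testable restrictions in sequential missing data models. Shadow variable methods identify nonignorable mechanisms through a variable that is excluded from the response model (Miao and Tchetgen Tchetgen, 2016). Li et al. (2023) let incompletely observed outcomes play this role, and Díaz (2026) treats longitudinal causal effects. These identification results assume a completeness or range condition. Here later outcomes act as shadow variables, but they are themselves sampled with the unknown tilt, at times that respond to earlier assessments. The new ingredient is a monotonicity property of the likelihood ratio between two candidate models (Lemma 1), which takes the place of completeness.

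Section 2 gives the setting and assumptions. Section 3 contains the identification results and Section 4 the estimators. Section 5 examines the assumptions through examples, and Section 6 is a discussion. The main proofs are in Appendix A.

## 2. Background

### 2.1 Setting and notation

We work within one treatment arm, with no dropout, on a time window $[0,\tau]$. Let $W$ denote everything recorded before the window opens. The outcome $Y(t)$ takes values in a compact set $\mathcal Y\subset[y_{\min},y_{\max}]$, and $X(t)$ denotes auxiliary covariates. The full data are $L=\{Y(t),X(t):0\le t\le\tau\}$. The target is $\mu(t)=E\{Y(t)\}$; by randomization, the treatment effect is the difference in $\mu(t)$ between arms.

Let $N(t)$ count the assessments in $[0,t]$. The pair $\{Y(t),X(t)\}$ is recorded at each assessment. The *observed past* $\bar O(t)$ consists of $W$ and the times and results of all assessments strictly before $t$. The observed data are $O=\bar O(\tau)$. We call a process *predictable* if it is a measurable function of $t$ and $\bar O(t)$.

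Let $\pi_t$ be the conditional distribution of $Y(t)$ given $\bar O(t)$, and write $\pi_t(g)=\int g\,d\pi_t$. All variables take values in Borel spaces. All processes and conditional distributions are taken to be jointly measurable in time.

### 2.2 The tilting model

**Definition 1 (Regular tilting function).** Let $q_t(y)$ be a measurable function of $t$, $\bar O(t)$ and $y\in[y_{\min},y_{\max}]$. It is *regular* if there is a constant $K$ such that, along every possible observed record and for all $s,t$,
$$\|q_t\|_{C^2}\le K,\qquad \|q_t-q_s\|_{C^1}\le K|t-s|,$$
where the norms are in $y$. It is *homogeneous* if it depends on $y$ alone.

The constant $K$ need not be known. If $\mathcal Y$ is finite, every function on $\mathcal Y$ extends to a regular homogeneous tilting function.

**Assumption 1 (Tilting).** The intensity of assessment at time $t$, given $Y(t)$ and $\bar O(t)$, is
$$\rho_t=r_t\exp[-q_t\{Y(t)\}],$$
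where $r$ is an arbitrary predictable process and $q$ is regular.

**Assumption 2 (Positivity).** There are constants with $0<c\le\rho_t\le C<\infty$ for all values of $t$, $Y(t)$ and $\bar O(t)$.

**Assumption 3 (Non-future dependence).** The process $N(t)-\int_0^t\rho_u\,du$ is a martingale in the filtration $\mathcal G_t=\sigma\{L,W,N(u):u\le t\}$.

The choice $q_t(y)=\alpha y$ gives the model of Smith et al. (2024, Proposition 2), to which we have added only the bounds on $Y$ and the upper bound on $\rho$. Explainable assessment is the case $q=0$. The factor $r_t$ may jump at assessments, as it would if a participant who has just been seen is unlikely to return soon.

### 2.3 Additional assumptions

For $s<t$, let $\mathcal H_s=\sigma\{Y(s),X(s),\bar O(s)\}$ and
$$\Delta_{s,t}=\big|E\{Y(t)-Y(s)\mid\mathcal H_s\}\big|+E\big[\{Y(t)-Y(s)\}^2\mid\mathcal H_s\big].$$

**Assumption 4 (No predictable jumps).** The process $Y$ is continuous in probability, and $\int_h^\tau E(\Delta_{t-h,t}^2)\,dt=o(h)$ as $h\downarrow0$.

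A sufficient condition is $\Delta_{s,t}\le K(t-s)$. This covers Lipschitz trajectories, diffusions with bounded coefficients, and jump processes with bounded rates. The rates and coefficients may depend on the whole unobserved history. Sudden changes in health are therefore allowed, and $Y$ need not be Markov or stationary.

The last assumption is used only for point identification and estimation.

**Assumption 5 (Fixed scale).** Either (a) $\mathcal Y$ is finite, or (b) for some $s<\tau$, with positive probability the conditional distribution of $Y(s)$ given $W$ has support $\mathcal Y$.

Questionnaire scores satisfy (a). For example, the asthma control score analyzed by Smith et al. (2024) takes 37 values.

## 3. Identification

### 3.1 A balance condition

Let $\lambda_t(dy)=r_te^{-q_t(y)}\pi_t(dy)$ be the intensity, given the observed past, of an assessment with result in $dy$. For every nonnegative function $F_t(y)$ of $t$, $\bar O(t)$ and $y$,
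$$E\int_0^\tau F_t\{Y(t)\}\,dN(t)=E\int_0^\tau\!\!\int F_t(y)\,\lambda_t(dy)\,dt. \tag{1}$$
Hence the distribution of $O$ determines $\lambda_t$ almost everywhere. A regular candidate $\tilde q$ then determines
$$\tilde r_t=\int e^{\tilde q_t}\,d\lambda_t,\qquad \tilde\pi_t(dy)=\frac{e^{\tilde q_t(y)}\lambda_t(dy)}{\tilde r_t},\qquad \tilde\rho_t=\tilde r_t\,e^{-\tilde q_t\{Y(t)\}}. \tag{2}$$
These are the quantities that a sensitivity analysis uses. They are related to the true ones by
$$\tilde\rho_t=\frac{\rho_t}{w_t},\qquad \tilde\pi_t(g)=E[w_t\,g\{Y(t)\}\mid\bar O(t)],\qquad w_t=\frac{e^{(\tilde q_t-q_t)\{Y(t)\}}}{\pi_t(e^{\tilde q_t-q_t})}. \tag{3}$$

For a bounded predictable process $a$ and a bounded nonrandom function $g_t(y)$, define
$$\Theta(\tilde q;a,g)=E\int_0^\tau\tilde A_{t-}\,\tilde\pi_t(g_t)\,dt,\qquad \tilde A_t=\int_0^ta_s\Big\{\frac{dN(s)}{\tilde\rho_s}-ds\Big\}.$$
This is a functional of the observed data distribution. It compares the later outcomes of participants assessed at time $s$, after weighting, with the later outcomes of everyone who had the same observed past. We call $\tilde q$ *balanced* if $\Theta(\tilde q;a,g)=0$ for all $a$ and $g$.

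**Proposition 1.** *If a distribution satisfies Assumptions 1–3 and generates the distribution of $O$, then its tilting function is balanced.*

*Proof.* Work under that distribution, so that (2) gives its intensity and its conditional outcome distribution. Then $\tilde A$ is a $\mathcal G_t$-martingale starting at zero. Since $\tilde A_{t-}$ is a function of $\bar O(t)$ and $Y(t)$ is $\mathcal G_0$-measurable, $E\{\tilde A_{t-}\tilde\pi_t(g_t)\}=E[\tilde A_{t-}g_t\{Y(t)\}]=0$. $\square$

A wrong tilt distorts both the weight at time $s$ and the outcome distribution at time $t$, and these two errors cancel as $t\downarrow s$. The results below come from the next order in $t-s$. At that order, balance forces $w_t-1$ to grow at rate $\rho_t$ for as long as the participant is not assessed.

### 3.2 A bound for time-varying tilts

Let $P$ and $\tilde P$ be two distributions of $(W,L,N)$ under which $O$ has the same distribution. Let $\mathrm{TV}_t\in[0,1]$ be the total variation distance between their conditional distributions of $Y(t)$ given $\bar O(t)$.

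**Theorem 1.** *Suppose that $P$ and $\tilde P$ satisfy Assumptions 1–4, with tilting functions $q$ and $\tilde q$. Then for all $0\le s<t<\tau$, almost surely,*
$$\mathrm{TV}_s\le E\big[\mathrm{TV}_t\;1\{N(t)=N(s)\}\mid\bar O(s)\big].$$
*Moreover, if $\tilde q_t-q_t$ is constant in $y$ at a single time $t\le\tau$, then $\mathrm{TV}_s=0$ for every $s<t$.*

Appendix A.2 contains the proof. Bounding $\mathrm{TV}_t$ by one, letting $t\uparrow\tau$ and taking expectations gives the following.

**Corollary 1.** *Under the conditions of Theorem 1, for every $s<\tau$ the two marginal distributions of $Y(s)$ are within total variation distance $P\{N(\tau)=N(s)\}$. In particular,*
$$|\tilde\mu(s)-\mu(s)|\le(y_{\max}-y_{\min})\,P(\text{no assessment in }(s,\tau]). \tag{4}$$

The right side of (4) bounds the width of the identified set. It involves no constant from the assumptions and is estimated by a sample proportion. If 95% of an arm are seen again after the target time, and the scale runs from 0 to 6, the width is at most 0.3. For a treatment effect, the bounds for the two arms are added.

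### 3.3 Point identification for homogeneous tilts

**Theorem 2.** *Suppose that $P$ and $\tilde P$ satisfy Assumptions 1–4 with homogeneous tilting functions $q$ and $\tilde q$, that they give $O$ the same distribution, and that $P$ satisfies Assumption 5.*

*(i) For every $s<\tau$, $(\tilde q-q)\{Y(s)\}$ is $P$-almost surely a function of $W$. Under Assumption 5(b), $\tilde q-q$ is constant on $\mathcal Y$.*

*(ii) The two assessment intensities agree almost everywhere, and $\{W,Y(t_1),\dots,Y(t_k)\}$ has the same distribution under $P$ and $\tilde P$ for all $t_1,\dots,t_k$.*

Part (i) cannot be improved, since a function of $W$ can be absorbed into $r_t$. For $q(y)=\alpha y$, it shows that $\alpha$ is identified unless the outcome at each time is a deterministic function of the baseline data.

Protocols often cap the number of assessments, so that the intensity is eventually zero. This does not affect identification of the tilt.

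**Corollary 2.** *Theorem 2(i) remains true if the lower bound in Assumption 2 holds only until the second assessment, and $P$ and $\tilde P$ agree only on the distribution of the data up to and including that assessment.*

Both results are proved in Appendix A.3.

## 4. Estimation

### 4.1 Doubly robust moment functions

Now let $q(y)=\alpha_0'f(y)$, where $f$ is a known vector of $C^2$ functions and $\alpha_0$ is interior to a compact convex set $\mathcal A$. We assume that $f$ is *nonredundant*: for each vector $v\ne0$ there is an $s<\tau$ such that $v'f\{Y(s)\}$ is not almost surely a function of $W$. On a finite scale, indicators of all but one level give an unrestricted tilt.

Write $r^\alpha$, $\pi^\alpha$ and $\rho^\alpha$ for (2) with $\tilde q=\alpha'f$, and $\Theta(\alpha;a,g)$ for the corresponding balance functional. For a pair $(a,g)$, put
$$m_t^\alpha=\pi_t^\alpha(g_t),\qquad H_s^\alpha=E\Big\{\int_s^\tau m_t^\alpha\,dt\;\Big|\;\bar O(s)\Big\},\qquad \eta^\alpha=(r^\alpha,m^\alpha,H^\alpha).$$
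We drop the superscript when $\alpha=\alpha_0$.

Let $\hat\eta=(\hat r,\hat m,\hat H)$ be any bounded predictable processes, with $\hat r$ positive and bounded away from zero. Set $\hat\rho_t=\hat r_te^{-\alpha'f\{Y(t)\}}$ and $\hat A_t=\int_0^ta_s\{dN(s)/\hat\rho_s-ds\}$. Define
$$\psi(\alpha,\hat\eta)=\int_0^\tau\hat A_{t-}\Big[\frac{g_t\{Y(t)\}-\hat m_t}{\hat\rho_t}\,dN(t)+\hat m_t\,dt\Big]-\int_0^\tau\hat H_s\,d\hat A_s .$$
For a predictable process $F$, let $\|F\|^2=E\int_0^\tau\{1+N(t-)\}F_t^2\,dt$.

**Proposition 2.** *Under Assumptions 1–3, for every $\alpha\in\mathcal A$,*
$$|E\psi(\alpha,\hat\eta)-\Theta(\alpha;a,g)|\le K\|\hat r-r^\alpha\|, \tag{5}$$
*where $K$ depends only on the stated bounds. At the true value,*
$$E\psi(\alpha_0,\hat\eta)=E\int_0^\tau\Big(\frac{r_t}{\hat r_t}-1\Big)\big\{\hat A_{t-}(m_t-\hat m_t)+a_t(H_t-\hat H_t)\big\}\,dt. \tag{6}$$

Thus $\psi$ has mean zero at $\alpha_0$ if either $\hat r$ or the pair $(\hat m,\hat H)$ is correct. The results of this section are proved in Appendix A.4.

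### 4.2 Estimation of $\alpha$ and of the mean outcome

A fixed finite set of pairs $(a,g)$ need not retain identification. We therefore use a growing set, in the spirit of Domínguez and Lobato (2004). Take countable $\pi$-systems that generate the Borel sets of $\{t,\bar O(t)\}$ and of $(t,y)$, each containing the whole space. Let $(a_j,g_j)$, $j\ge1$, list all pairs of indicators of their members.

The mean parameter is $\beta=\int_0^\tau\omega(t)\mu(t)\,dt$, for a known bounded vector $\omega$. The spline coefficients of Smith et al. (2024) have this form. With $m_{0,t}^\alpha=\int y\,\pi_t^\alpha(dy)$, their augmented inverse intensity-weighted function is
$$\Psi(\alpha,\hat\eta)=\int_0^\tau\omega(t)\Big[\frac{Y(t)-\hat m_{0,t}}{\hat\rho_t}\,dN(t)+\hat m_{0,t}\,dt\Big].$$
From here on, $\eta$ collects $r$, $m_0$ and the functions $(m_j,H_j)$ for all pairs.

Given $n$ independent participants and any sequence $J_n\to\infty$, we proceed as follows.

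1. Split the sample into a fixed number (at least two) of folds of nearly equal size, as in Chernozhukov et al. (2018). For each fold, estimate $\eta^\alpha$ from the other folds. For example, $\hat r^\alpha$ and $\hat m_j^\alpha$ can be obtained by putting an estimate of $\lambda_t$ into (2), and $\hat H_j^\alpha$ by regression.
2. Let $\hat\Theta_j(\alpha)$ be the sample mean of $\psi_j(\alpha,\hat\eta^\alpha)$. Let $\hat\Theta(\alpha)\in\ell^2$ have coordinates $2^{-j}\hat\Theta_j(\alpha)$ for $j\le J_n$ and zero otherwise.
3. Let $\hat\alpha$ minimize the $\ell^2$ norm $|\hat\Theta(\alpha)|$ over $\mathcal A$. Let $\hat\beta$ be the sample mean of $\Psi(\hat\alpha,\hat\eta^{\hat\alpha})$.

### 4.3 Large-sample distribution

Write $\Theta(\alpha)=\{2^{-j}\Theta(\alpha;a_j,g_j)\}_{j\ge1}$ and $\psi_*=\{2^{-j}\psi_j(\alpha_0,\eta)\}_{j\ge1}$. Let $G$ be the derivative of $\Theta$ at $\alpha_0$, with adjoint $G^*$. For a family indexed by $j$, let $\|F\|^2=\sum_{j\le J_n}4^{-j}\|F_j\|^2$, where $j=0$ is included for $m$. We require the following in each fold.

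- **(C1)** The functions $\hat r^\alpha>0$, $1/\hat r^\alpha$, $\hat m_j^\alpha$ and $\hat H_j^\alpha$, and their first two derivatives in $\alpha$, are bounded by a constant free of $n$ and $j$.
- **(C2)** For each $\alpha\in\mathcal A$, $\|\hat r^\alpha-r^\alpha\|=o_P(1)$.
- **(C3)** At $\alpha_0$, $\|\hat m-m\|+\|\hat H-H\|=o_P(1)$ and $\|\hat r-r\|\,(\|\hat m-m\|+\|\hat H-H\|)=o_P(n^{-1/2})$.

Condition (C3) is the usual product rate condition. It holds when each error is $o_P(n^{-1/4})$.

**Theorem 3.** *Suppose that Assumptions 1–5 hold and $f$ is nonredundant. Then $\alpha_0$ is the only zero of $\Theta$, and $G^*G$ is invertible. If (C1)–(C3) also hold, then $\hat\alpha$ and $\hat\beta$ are asymptotically linear, with influence functions*
$$\varphi_\alpha=-(G^*G)^{-1}G^*\psi_*,\qquad \varphi_\beta=\Psi(\alpha_0,\eta)-\beta+\dot\beta\,\varphi_\alpha,$$
*where $\dot\beta=\int_0^\tau\omega(t)\,E\big(\mathrm{Cov}[Y(t),f\{Y(t)\}'\mid\bar O(t)]\big)\,dt$. Hence $\sqrt n(\hat\alpha-\alpha_0,\hat\beta-\beta)$ is asymptotically normal with mean zero. The sample covariance of the estimated influence functions is consistent for its limiting covariance.*

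The estimated influence functions use the derivatives at $\hat\alpha$ of the two sample means in place of $G$ and $\dot\beta$. The first two terms of $\varphi_\beta$ are the influence function of Smith et al. (2024). The last term accounts for estimating $\alpha$.

If $r$ follows a parametric model, no outcome model and no rate condition are needed.

**Corollary 3.** *Suppose that Assumptions 1–5 hold, $f$ is nonredundant, and $r_t=\exp(\gamma_0'k_t)$, where $k$ is a known bounded predictable vector and $E\int_0^\tau k_tk_t'\,dt$ is invertible. Set $\hat r_t=\exp(\gamma'k_t)$ and $\hat m=\hat H=0$. Append to $\hat\Theta$ the sample means of $2^{-j}\int_0^\tau a_{j,t}\{dN(t)/\hat\rho_t-dt\}$, $j\le J_n$. The minimizer of the norm over a compact convex set with $(\alpha_0,\gamma_0)$ in its interior is root-$n$ consistent and asymptotically normal. So is the resulting $\hat\beta$.*

The same moments test explainable assessment without a model for the alternative.

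**Corollary 4.** *Suppose that Assumptions 1–5 hold with a homogeneous $q$, and that (C1) and (C2) hold at $\alpha=0$. If $q=0$ and (C3) holds, then $n|\hat\Theta(0)|^2$ converges in distribution to $|\mathbb G|^2$, where $\mathbb G$ is centered Gaussian with the covariance of $\psi_*$. If $q\{Y(s)\}$ is not a function of $W$ for some $s<\tau$, then $|\hat\Theta(0)|$ converges in probability to a positive constant.*

## 5. Sharpness and the role of the assumptions

In each example $W$ is constant and there are no auxiliary covariates.

**Example 1 (The bound (4) is sharp).** Let $\lambda(t)$ be positive and continuous, and put $S(t)=\exp\{-\int_0^t\lambda(u)\,du\}$ and $F=(1-S)/2$. Let $Y(t)\equiv U\in\{0,1\}$, with $P(U=1)=p$ and $F(\tau)<p<1-F(\tau)$. The first assessment has hazard $F'/(p-F)$ if $U=1$, and $F'/(1-p-F)$ if $U=0$. Later assessments occur at rate $\lambda(t)$.

Assumptions 1–4 hold with $q_t(y)=\theta_p(t)y$, where $\theta_p=\log\{(p-F)/(1-p-F)\}$. After the first assessment $U$ is known, so $r_t$ can absorb the tilt. The joint density of the first assessment time and $U$ is $F'$ for both values of $U$. The distribution of $O$ is therefore free of $p$, while $\mu=p$ ranges over an interval of length $S(\tau)$. This equals the right side of (4) at $s=0$. For $s>0$, the ratio of this length to the right side is $S(s)$, which can be made arbitrarily close to one.

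For this constant outcome, the interval is the worst-case bound of Manski (1989). Theorem 1 shows that a bound of the same form survives when the outcome changes between assessments.

**Example 2 (Assumptions 4 and 5 cannot be dropped).** Fix $p>1/2$ in Example 1 and redefine the outcome as $Y(t)=\theta_p(t)U$. The models with $P(U=1)=1/2$ and $P(U=1)=p$ now have homogeneous tilts with $\alpha=0$ and $\alpha=1$. Both satisfy Assumptions 1–4 and they generate the same data. Assumption 5 fails because $\theta_p$ is strictly increasing.

Alternatively, let $Y(t)=U\,1(t\le\tau/2)$. Use the intensities of Example 1 up to $\tau/2$, the rate $\lambda(t)$ afterwards, and the tilt $\theta_p(t\wedge\tau/2)y$. Assumptions 1–3 hold, and $\mu(0)$ ranges over an interval of length $S(\tau/2)>S(\tau)$. Thus (4) can fail when there is a predictable jump.

**Example 3 (Non-future dependence cannot be dropped).** Fix $\lambda>0$ and $\alpha\ge0$, and let $p=e^\alpha/(1+e^\alpha)$. Let $Y(0)$ be Bernoulli$(p)$. Until the first assessment, the intensity is $\lambda/(2p)$ in state 1 and $\lambda/\{2(1-p)\}$ in state 0, and $Y$ moves from 1 to 0 at rate $\lambda-\lambda/(2p)$. After that assessment, $Y$ stays fixed and assessments occur at rate $\lambda$.

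The forward equations give $P\{N(t)=0,Y(t)=1\}=pe^{-\lambda t}$ and $P\{N(t)=0,Y(t)=0\}=(1-p)e^{-\lambda t}$. So for every $\alpha$ the data consist of Poisson assessment times with a common, independent Bernoulli$(1/2)$ result. Exchanging the states covers $\alpha<0$. Every assumption except Assumption 3 holds, and the data say nothing about $\alpha$.

**Example 4 (The tilt must not jump at assessments).** Under $P$, let $Y$ be a stationary two-state Markov chain that switches at rate $\kappa>\lambda/2$, assessed at independent Poisson times of rate $\lambda$. Let $p_t=\pi_t(\{1\})$, and let $u$ be the time since the last assessment, or since time 0. For $0<b<1$ put
$$\tilde p_t=p_t+\tfrac b2\{1-e^{-(2\kappa-\lambda)u}\}.$$
Under $\tilde P$, let $Y(0)$ be Bernoulli$(1/2)$, and let $Y$ move up and down at rates $\kappa\pm b(\kappa-\lambda/2)$. Let the assessment intensity be $\lambda p_t/\tilde p_t$ in state 1 and $\lambda(1-p_t)/(1-\tilde p_t)$ in state 0.

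Since $\min(p_t,1-p_t)\ge(1-e^{-2\kappa u})/2$, we have $0\le\tilde p_t-p_t\le b\min(p_t,1-p_t)$. So Assumption 2 holds and the tilt is bounded. Between assessments $p_t'=\kappa-2\kappa p_t$, and substitution shows that $e^{-\lambda u}(1-\tilde p_t,\tilde p_t)$ solves the forward equations of the second chain killed at assessment. Hence $\tilde p_t$ is its conditional probability of state 1, and the two models have the same $\lambda_t(dy)$ and the same observed data.

For fixed $t>0$, $\tilde\mu(t)-\mu(t)\to b/2$ as $\kappa\to\infty$, whereas the right side of (4) is $e^{-\lambda(\tau-t)}$. The only condition that fails is regularity of the second tilt, which jumps at assessments.

## 6. Discussion

The tilting and non-future dependence assumptions are together much stronger than their use in sensitivity analysis suggests. Under the conditions of Theorem 2, and outside the trivial case noted there, at most one value of $\alpha$ in each arm is compatible with the distribution of the data. An investigator who accepts these assumptions can estimate that value. One who doubts that the tilt is constant can still use Corollary 1. Examples 3 and 4 show where sensitivity analysis remains necessary: for effects of assessment on later outcomes, and for tilts that are reset by an assessment.

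Identification does not guarantee precision. The balance condition uses pairs of assessments at all lags, but our proof that it detects every wrong tilt uses short lags. These are available because Assumption 2 gives a positive intensity just after an assessment. If assessments are almost evenly spaced, or the outcome changes much faster than they occur, the variance in Theorem 3 may be large. We have not studied finite-sample performance, and we do not claim that the weights $2^{-j}$ are efficient. Our results also do not cover dropout, enforced minimum gaps, unbounded outcomes or independent measurement error.

## Appendix A: Theory

Write $Y_t=Y(t)$ and $Z_t=\{Y(t),X(t)\}$. The constant $K$ may change from line to line.

### Appendix A.1: A monotonicity lemma

Fix $s_0\in[0,\tau)$. In Appendices A.1–A.3, $W$ denotes $\bar O(s_0)$; this agrees with the main text when $s_0=0$. Let $T$ be the first assessment time after $s_0$, with $T=\infty$ if there is none. A superscript 0 means that a function of the observed past is evaluated on the record consisting of $W$ and no further assessments. By Assumption 3,
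$$R_t:=\exp\Big(-\int_{s_0}^t\rho_u^0\,du\Big)=P(T>t\mid L,W)\in[e^{-C\tau},1].$$
For any bounded function $F_u$ of $(u,L,W)$,
$$E\{1(s<T<t)F_T\}=\int_s^tE(R_u\rho_u^0F_u)\,du. \tag{A.1}$$

Let $\varepsilon\in\{0,1\}$. Let $d$ be regular in the sense of Definition 1, with $1+\varepsilon d$ bounded below by a positive constant. The case $\varepsilon=1$ will compare two tilts, and the case $\varepsilon=0$ will treat the derivative $G$. Define
$$\xi_t=\frac{d_t(Y_t)-\pi_t(d_t)}{1+\varepsilon\pi_t(d_t)},\qquad D_t=d_t^0(Y_t),\qquad \nu_t=\frac{E(R_tD_t\mid W)}{E(R_t\mid W)},\qquad x_t=\frac{D_t-\nu_t}{1+\varepsilon\nu_t}.$$
Then $\xi_t=x_t$ on $\{T\ge t\}$. The process $x$ is bounded and continuous in probability.

For $s_0\le s<t$, let $\mathcal E=\{s<T<t\}$. For a bounded function $g(W,y)$, put
$$\Gamma_{s,t}(g)=E\left(\left[1_{\mathcal E}\,\frac{x_T(1+\varepsilon\xi_t)+\xi_t}{\rho_T^0}-(T\wedge t-s)_+\,\xi_t\right]g(W,Y_t)\right).$$
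We will use the following condition.

**(B)** For each constant $K_0$, $\Gamma_{t-h,t}(g)=o(h^2)$ as $h\downarrow0$, uniformly over almost all $t$ and over all $g$ that are bounded by $K_0$ and $K_0$-Lipschitz in $y$.

**Lemma 1.** *Suppose that (B) and Assumptions 1–4 hold; the lower bound in Assumption 2 is needed only for $\rho^0$. Let $\chi\ge0$ be a bounded function of $W$, and let $\phi$ be convex and $C^3$ with $\phi(0)=0$. Put*
$$\Phi(t)=E\{\chi R_t\phi(x_t)\},\qquad \Upsilon(t)=E[\chi R_t\{x_t\phi'(x_t)-\phi(x_t)\}]\ge0.$$
*Then $\Phi(t_2)-\Phi(t_1)\ge c\int_{t_1}^{t_2}\Upsilon(t)\,dt$ for all $s_0\le t_1<t_2\le\tau$.*

*Proof.* In Parts 1–4 we fix $t$ outside the null set in (B) and let $s=t-h$. All error terms are uniform in $t$. The process $Y$ is bounded and continuous in probability, hence uniformly continuous in $L^1$. So (A.1) gives
$$E(1_{\mathcal E}|Y_t-Y_T|)\le C\int_s^tE|Y_t-Y_u|\,du=o(h). \tag{A.2}$$
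For $s<u<t$, define
$$E_u(\cdot)=\frac{E(R_u\,\cdot\mid W,Z_u)}{E(R_u\mid W,Z_u)},\qquad \bar D_u=E_u(D_t),\qquad \zeta_u=\frac{D_t-\bar D_u}{1+\varepsilon\bar D_u}.$$
For functions of $(L,W)$, $E_u$ is the conditional expectation given $W$, $Z_u$ and $T\ge u$.

*Part 1: The effect of a recent assessment.* We show that
$$E(1_{\mathcal E}|\xi_t|)=o(h),\qquad E(1_{\mathcal E}|\xi_t-\zeta_T|)=o(h^2). \tag{A.3}$$

Let $I_t=\int|Y_t-y|\,\pi_t(dy)$. On $\mathcal E$, the value $Y_T$ is a function of $\bar O(t)$. Therefore $E(1_{\mathcal E}I_t)\le2E(1_{\mathcal E}|Y_t-Y_T|)=o(h)$. Since $|\xi_t|\le KI_t$, the first claim follows.

On $\mathcal E$, the actual record and the record with no assessments coincide up to time $s$. Regularity then gives $\|d_t-d_t^0\|_{C^1}\le Kh$. Replacing $d_t$ by $d_t^0$ changes $\xi_t$ by at most $KhI_t$. Hence, on $\mathcal E$,
$$|\xi_t-\zeta_T|\le KhI_t+K|M|,\qquad M=E\{D_t-\bar D_T\mid\bar O(t)\}.$$

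It remains to bound $M$. Because $\rho_u^0$ is a function of $(u,W,Z_u)$, (A.1) shows that $\bar D_T=E(D_t\mid W,T,Z_T)$ on $\mathcal E$. Let $\mathcal E'\subset\mathcal E$ be the event that a second assessment occurs before $t$. On $\mathcal E\setminus\mathcal E'$, the observed past is a function of $(W,T,Z_T)$. There the sign of $M$ equals some function $\sigma$ of these variables, with $|\sigma|\le1$. Since $E\{1_{\mathcal E}\sigma(D_t-\bar D_T)\}=0$,
$$E(1_{\mathcal E\setminus\mathcal E'}|M|)=E\{1_{\mathcal E\setminus\mathcal E'}\sigma(D_t-\bar D_T)\}=-E\{1_{\mathcal E'}\sigma(D_t-\bar D_T)\}.$$
Also $E(1_{\mathcal E'}|M|)\le E(1_{\mathcal E'}|D_t-\bar D_T|)$, and $P(\mathcal E'\mid L,W,T)\le Ch\,1_{\mathcal E}$. Consequently
$$E(1_{\mathcal E}|M|)\le2Ch\,E(1_{\mathcal E}|D_t-\bar D_T|)\le4Ch\,E\{1_{\mathcal E}|D_t-d_t^0(Y_T)|\}.$$
The last inequality holds because $d_t^0(Y_T)$ is a function of $(W,T,Z_T)$. The right side is $o(h^2)$ by (A.2), which proves (A.3).

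*Part 2: A local identity.* Abbreviate $g(W,Y_t)$ to $g$. We have
$$(T\wedge t-s)_+\xi_t=h\,1(T\ge t)x_t+1_{\mathcal E}(T-s)\xi_t.$$
By (A.1) and (A.3), condition (B) becomes
$$\int_s^tE[R_u\{x_u(1+\varepsilon\zeta_u)+\zeta_u\}g]\,du-hE(R_tx_tg)=o(h^2).$$
Now $E_u(x_t)=(\bar D_u-\nu_t)/(1+\varepsilon\nu_t)$, so that $x_t=E_u(x_t)(1+\varepsilon\zeta_u)+\zeta_u$. With $b_u=E_u(x_t)-x_u$, we obtain
$$\int_s^tE\{(R_u-R_t)x_tg\}\,du=\int_s^tE\{R_ub_u(1+\varepsilon\zeta_u)g\}\,du+o(h^2). \tag{A.4}$$

*Part 3: The size of the predicted increment.* Let $\kappa_u=|b_u|+E_u\{(x_t-x_u)^2\}$ and $\delta_u=|E_u(Y_t-Y_u)|+E_u\{(Y_t-Y_u)^2\}$. On $\{T\ge u\}$ we have $\delta_u=\Delta_{u,t}$. Hence $E\delta_u^2\le e^{C\tau}E\Delta_{u,t}^2$.

Regularity and Taylor's theorem give
$$|E_u(D_t-D_u)|+E_u\{(D_t-D_u)^2\}\le K(t-u+\delta_u).$$
Since $R_t/R_u=1+O(t-u)$, it follows that $|\nu_t-\nu_u|\le K\{t-u+E(\delta_u\mid W)\}$. Finally,
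$$x_t-x_u=\frac{D_t-D_u}{1+\varepsilon\nu_t}+O(|\nu_t-\nu_u|).$$
Therefore $\kappa_u\le K\{t-u+\delta_u+E(\delta_u\mid W)\}$, and
$$E\kappa_u^2\le K\{(t-u)^2+E\Delta_{u,t}^2\}. \tag{A.5}$$

*Part 4: Convexity.* Take $g=\chi\phi'(x_t)$ in (A.4). This is a bounded function of $(W,Y_t)$ that is Lipschitz in $Y_t$, with constants free of $t$. We have $E_u(\zeta_u)=0$. We also have $E_u(\zeta_u^2)\le K\kappa_u$, because $|\zeta_u|\le K|x_t-E_u(x_t)|$. Taylor's theorem and the Cauchy–Schwarz inequality give
$$E_u\{(1+\varepsilon\zeta_u)\phi'(x_t)\}-\phi'(x_u)=E_u[(1+\varepsilon\zeta_u)\{\phi'(x_t)-\phi'(x_u)\}]=O(\kappa_u).$$
So the integrand on the right of (A.4) is $E\{\chi R_ub_u\phi'(x_u)\}+O(E\kappa_u^2)$. By convexity,
$$\begin{aligned}E\{\chi R_ub_u\phi'(x_u)\}&=E\{\chi R_u(x_t-x_u)\phi'(x_u)\}\\&\le E[\chi R_u\{\phi(x_t)-\phi(x_u)\}]\\&=\Phi(t)-\Phi(u)+E\{\chi(R_u-R_t)\phi(x_t)\}.\end{aligned}$$
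Move the last term to the left of (A.4). Since $x\phi'(x)-\phi(x)\ge0$ and $R_u-R_t\ge c(t-u)R_t$, (A.5) yields
$$\int_0^h\{\Phi(t)-\Phi(t-v)\}\,dv\ge\frac{ch^2}2\Upsilon(t)-K\int_0^hE\Delta_{t-v,t}^2\,dv-o(h^2). \tag{A.6}$$

*Part 5: Integration.* Let $t_1>s_0$ and $h<t_1-s_0$, and integrate (A.6) over $t\in[t_1,t_2]$. The function $\Phi$ is continuous, so the left side becomes
$$\int_0^h\Big(\int_{t_2-v}^{t_2}\Phi-\int_{t_1-v}^{t_1}\Phi\Big)\,dv=\frac{h^2}2\{\Phi(t_2)-\Phi(t_1)\}+o(h^2).$$
By Assumption 4, the term involving $\Delta$ contributes $\int_0^ho(v)\,dv=o(h^2)$. Divide by $h^2/2$ and let $h\downarrow0$. The case $t_1=s_0$ follows by continuity. $\square$

### Appendix A.2: Proof of Theorem 1

**Lemma 2.** *Under Assumptions 1–3, let $\tilde q$ be regular and balanced. Then (B) holds for every $s_0$, with $\varepsilon=1$ and $d=e^{\tilde q-q}-1$.*

*Proof.* The function $d$ is regular, and $\xi_t=w_t-1$. In the balance condition take $a_u=\chi(W)1(s<u\le T)$, and take $g_t(y)$ to be a bounded function $g(y)$ times an arbitrary bounded function of $t$. By (3), for almost every $t>s$,
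$$E\left[\Big\{1_{\mathcal E}\frac{1+x_T}{\rho_T^0}-(T\wedge t-s)_+\Big\}(1+\xi_t)\,\chi(W)g(Y_t)\right]=0. \tag{A.7}$$
Let $s$ range over the rationals, and let $\chi$ and $g$ range over countable measure-determining classes. This gives a single null set of times $t$. Outside it, (A.7) extends to all $s\in[s_0,t)$ by dominated convergence, and to all bounded $g(W,Y_t)$ by the monotone class theorem.

By Proposition 1 the same equation holds with $q$ in place of $\tilde q$, that is, with $x_T$ and $\xi_t$ replaced by zero. Subtracting gives $\Gamma_{s,t}(g)=0$. $\square$

*Proof of Theorem 1.* By Proposition 1, $\tilde q$ is balanced. Lemmas 1 and 2 therefore apply under $P$, with $s_0=s$.

By (1)–(3), for almost every $t$ the conditional distribution of $Y_t$ given $\bar O(t)$ under $\tilde P$ has density $w_t$ with respect to $\pi_t$. We first extend this to every $s<\tau$. For bounded $\chi(W)$, Lipschitz $g$ and almost every $t>s$,
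$$\tilde E\{\chi g(Y_t)\}=E\{\chi w_tg(Y_t)\}=E\{\chi R_t(1+x_t)g(Y_t)\}+O(t-s).$$
Let $t\downarrow s$. Continuity in probability under both distributions gives $\tilde E\{\chi g(Y_s)\}=E\{\chi w_sg(Y_s)\}$. Thus $2\,\mathrm{TV}_t=E\{|\xi_t|\mid\bar O(t)\}$ for every $t<\tau$.

Apply Lemma 1 with $\phi(x)=(x^2+\delta^2)^{1/2}-\delta$, and let $\delta\downarrow0$. Since $R_s=1$, for all $t\in(s,\tau]$,
$$E(\chi|\xi_s|)\le E(\chi R_t|x_t|)=E\{\chi\,1(T>t)|\xi_t|\}.$$
This holds for every bounded function $\chi\ge0$ of $\bar O(s)$, which proves the stated inequality. If $\tilde q_t-q_t$ is constant in $y$, then $\xi_t=0$, and hence $\xi_s=0$. $\square$

### Appendix A.3: Proofs of Theorem 2 and Corollary 2

**Lemma 3.** *Suppose that the conditions of Lemma 1 hold with $s_0=0$ and a homogeneous $d$, and that Assumption 5 holds. Then $d(Y_s)$ is almost surely a function of $W$ for every $s<\tau$. Under Assumption 5(b), $d$ is constant on $\mathcal Y$.*

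*Proof.* Take $\phi(x)=(x_+)^p$ with an integer $p\ge4$, so that $\Upsilon=(p-1)\Phi$. By Lemma 1 and continuity, $e^{-c(p-1)t}\Phi(t)$ is nondecreasing. Since $\chi$ is arbitrary, for $s<t$,
$$E[R_t\{(x_t)_+\}^p\mid W]\ge e^{c(p-1)(t-s)}E[R_s\{(x_s)_+\}^p\mid W]$$
almost surely. The same holds for negative parts.

Let $x_t^{\max}$ and $x_t^{\min}$ be the conditional essential supremum and infimum of $x_t$ given $W$. Since $E(R_tx_t\mid W)=0$, either both are zero or $x_t^{\min}<0<x_t^{\max}$. Take $p$th roots and let $p\to\infty$. As $R$ is bounded away from zero, we get
$$x_t^{\max}\ge e^{c(t-s)}x_s^{\max},\qquad x_t^{\min}\le e^{c(t-s)}x_s^{\min}. \tag{A.8}$$

Put
$$\Omega_t=\begin{cases}x_t^{\max}-x_t^{\min},&\varepsilon=0,\\[2pt] \log\{(1+x_t^{\max})/(1+x_t^{\min})\},&\varepsilon=1.\end{cases}$$
The centering $\nu_t$ cancels in both cases. Thus $\Omega_t$ is the oscillation of one fixed continuous function, $d$ or $\log(1+d)$, over the conditional support of $Y_t$ given $W$. By (A.8), for each $s<t$, almost surely
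$$\Omega_s>0\quad\Longrightarrow\quad\Omega_t>\Omega_s. \tag{A.9}$$

If $\mathcal Y$ is finite, the oscillation can take only finitely many values. Applying (A.9) along an infinite increasing sequence of times that starts at $s$ shows that $\Omega_s=0$ almost surely.

Under Assumption 5(b), there is an $s<\tau$ at which, with positive probability, $\Omega_s$ equals the oscillation over all of $\mathcal Y$. No $\Omega_t$ can exceed this value, so (A.9) forces it to be zero. $\square$

*Proof of Theorem 2.* Part (i) follows from Proposition 1 and Lemmas 2 and 3. It implies that $w_t=1$ almost surely for each $t<\tau$, so that $\tilde\rho=\rho$ almost everywhere.

For a bounded function $F$, apply Assumption 3 successively to the integrals in $t_k,t_{k-1},\dots,t_1$. This gives
$$E\int_{t_1<\dots<t_k}F(W,t_1,Y_{t_1},\dots,t_k,Y_{t_k})\prod_{i=1}^k\frac{dN(t_i)}{\rho_{t_i}}=\int_{t_1<\dots<t_k}E\{F(W,t_1,Y_{t_1},\dots,t_k,Y_{t_k})\}\,dt_1\cdots dt_k.$$
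The left side is the same under $P$ and $\tilde P$. The finite-dimensional distributions therefore agree at almost all $(t_1,\dots,t_k)$. By continuity in probability, they agree at all of them. $\square$

*Proof of Corollary 2.* By Lemma 3, it is enough to verify (B) with $s_0=0$, $\varepsilon=1$ and $d=e^{\tilde q-q}-1$. Define $w_t$ by the last formula in (3). Let $T_2$ be the second assessment time, let $s=t-h$, and put
$$Q=1_{\mathcal E}/\tilde\rho_T-(T\wedge t-s)_+.$$
This variable is bounded, vanishes when $T\le s$, and depends only on $W$ and the first assessment. By (A.1) under $\tilde P$, we have $\tilde E\{Qg(W,Y_t)\}=0$.

On $\{T_2\ge t\}$, the two distributions have the same positive observed intensity, so (3) applies. For almost every $t$, this event contributes $E\{1(T_2\ge t)Qw_tg(W,Y_t)\}$.

The remaining contribution comes from $\mathcal E'=\{s<T<T_2<t\}$. Under either distribution, the mean of $1_{\mathcal E'}|Y_t-Y_T|$ is $o(h^2)$, by (A.2) and the bound $P(\mathcal E'\mid L,W,T)\le Ch\,1_{\mathcal E}$. Since $g$ is Lipschitz, $w_t$ is bounded and $E\{w_t\mid\bar O(t)\}=1$,
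$$\tilde E\{1_{\mathcal E'}Qg(W,Y_t)\}=E\{1_{\mathcal E'}Qg(W,Y_T)\}+o(h^2)=E\{1_{\mathcal E'}Qw_tg(W,Y_t)\}+o(h^2).$$
Thus (A.7), with test function $g(W,Y_t)$, holds up to a uniform $o(h^2)$. Its version for $q$ holds exactly by (A.1). Subtracting gives (B). $\square$

### Appendix A.4: Large-sample results

The count $N(\tau)$ is stochastically smaller than a Poisson variable with mean $C\tau$, so it has moments of all orders.

*Proof of Proposition 2.* Let $e_t=r_t^\alpha/\hat r_t-1$. By (1) and (2), inside an expectation with a predictable multiplier, $F(Y_t)\,dN(t)/\hat\rho_t$ may be replaced by $(1+e_t)\pi_t^\alpha(F)\,dt$. Hence
$$E\psi(\alpha,\hat\eta)=E\int_0^\tau\hat A_{t-}m_t^\alpha\,dt+E\int_0^\tau e_t\{\hat A_{t-}(m_t^\alpha-\hat m_t)-a_t\hat H_t\}\,dt. \tag{A.10}$$
The first term differs from $\Theta(\alpha;a,g)$ by
$$E\int_0^\tau\Big\{\int_0^{t-}a_se_s\frac{dN(s)}{\rho_s^\alpha}\Big\}m_t^\alpha\,dt.$$
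Together with $|\hat A_{t-}|\le K\{1+N(t-)\}$, this proves (5).

At $\alpha_0$, put $V_s=\int_s^\tau g_t(Y_t)\,dt$. This is a function of $L$, and $E\{V_s\mid\bar O(s)\}=H_s$. By Fubini's theorem and Assumption 3,
$$E\int_0^\tau\hat A_{t-}m_t\,dt=E\int_0^\tau V_s\,d\hat A_s=E\int_0^\tau a_se_sV_s\,ds=E\int_0^\tau a_se_sH_s\,ds.$$
Substituting in (A.10) gives (6). $\square$

*Proof of Theorem 3.*

*Part 1: The zero is unique and nondegenerate.* In each of $a$ and $g$, the functional $\Theta(\alpha;a,g)$ is an integral against a finite signed measure. So $\Theta(\alpha)=0$ implies that $\alpha'f$ is balanced. By Lemmas 2 and 3, $(\alpha-\alpha_0)'f(Y_s)$ is then a function of $W$ for all $s<\tau$. Nonredundancy gives $\alpha=\alpha_0$.

By (3),
$$\Theta(\alpha;a,g)=E\int_0^\tau\Big[\int_0^{t-}a_u\Big\{\frac{w_u\,dN(u)}{\rho_u}-du\Big\}\Big]w_t\,g_t(Y_t)\,dt,$$
which has two bounded derivatives in $\alpha$. The derivative of $w_t$ at $\alpha_0$ in direction $v$ is $\xi_t$, computed with $\varepsilon=0$ and $d=v'f$. If $Gv=0$, then for all bounded $a$ and $g$,
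$$E\int_0^\tau\Big[\int_0^{t-}a_u\frac{\xi_u+\xi_t}{\rho_u}\,dN(u)-\xi_t\int_0^ta_u\,du\Big]g_t(Y_t)\,dt=0.$$
Choose $a$ and $g$ as in the proof of Lemma 2, and extend in the same way. This gives $\Gamma_{s,t}=0$ with $\varepsilon=0$, for almost every $t$ and all $s<t$. Lemma 3 and nonredundancy give $v=0$. Hence $G^*G$ is invertible.

*Part 2: Consistency.* By (C1), each $\psi_j(\alpha,\hat\eta^\alpha)$ and its first two derivatives in $\alpha$ are bounded by $K\{1+N(\tau)\}^2$. Conditionally on the training data for a fold, Chebyshev's inequality, (5) and (C2) give $|\hat\Theta(\alpha)-\Theta(\alpha)|=o_P(1)$ for each $\alpha$. The first two derivatives of $\hat\Theta$ are uniformly $O_P(1)$, so this convergence is uniform on $\mathcal A$. Part 1 and compactness now give $\hat\alpha\to\alpha_0$ in probability.

Let $\hat G(\alpha)$ be the derivative of $\hat\Theta$. For a unit vector $v$ and small $\delta>0$,
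$$\big|\hat G(\alpha_0)v-\delta^{-1}\{\hat\Theta(\alpha_0+\delta v)-\hat\Theta(\alpha_0)\}\big|\le\delta\,O_P(1).$$
Letting $n\to\infty$ and then $\delta\downarrow0$ shows that $\hat G(\alpha_0)\to G$ in probability. By the bound on the second derivative, the same holds uniformly on the segment from $\alpha_0$ to $\hat\alpha$.

*Part 3: Expansion of $\hat\alpha$.* By (6), the Cauchy–Schwarz inequality and (C3), the conditional mean of each fold's contribution to $\hat\Theta(\alpha_0)$ is $o_P(n^{-1/2})$. Also,
$$|\psi_j(\alpha_0,\hat\eta)-\psi_j(\alpha_0,\eta)|\le K\{1+N(\tau)\}\int_0^\tau\big(|\hat r-r|+|\hat m_j-m_j|+|\hat H_j-H_j|\big)\{dN(t)+dt\}.$$
The conditional mean of the right side is $o_P(1)$. The left side has an envelope with finite fourth moment, so its conditional second moment is also $o_P(1)$. Summing over $j$ with weights $4^{-j}$, and noting that the coordinates beyond $J_n$ have vanishing total variance, Chebyshev's inequality gives
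$$\hat\Theta(\alpha_0)=\frac1n\sum_{i=1}^n\psi_*(O_i)+o_P(n^{-1/2}). \tag{A.11}$$

By Part 2, $\hat\Theta(\hat\alpha)=\hat\Theta(\alpha_0)+\{G+o_P(1)\}(\hat\alpha-\alpha_0)$. Since $|\hat\Theta(\hat\alpha)|\le|\hat\Theta(\alpha_0)|$ and $G$ is injective, $\hat\alpha-\alpha_0=O_P(n^{-1/2})$. With probability tending to one, $\hat\alpha$ is interior and $\hat G(\hat\alpha)^*\hat\Theta(\hat\alpha)=0$. Substituting the expansion and (A.11) gives the influence function $\varphi_\alpha$.

*Part 4: Expansion of $\hat\beta$.* Let $\beta(\alpha)=E\int_0^\tau\omega(t)m_{0,t}^\alpha\,dt$. Then $\beta(\alpha_0)=\beta$, and the derivative at $\alpha_0$ is $\dot\beta$. As in (A.10),
$$E\Psi(\alpha,\hat\eta)=\beta(\alpha)+E\int_0^\tau\omega(t)\,e_t\,(m_{0,t}^\alpha-\hat m_{0,t})\,dt.$$
The arguments of Parts 2 and 3 therefore apply to the sample mean of $\Psi(\alpha,\hat\eta^\alpha)$. At $\alpha_0$ it equals the sample mean of $\Psi(\alpha_0,\eta)$ up to $o_P(n^{-1/2})$. Its derivative converges to $\dot\beta$ on the segment from $\alpha_0$ to $\hat\alpha$. A Taylor expansion gives $\varphi_\beta$.

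The central limit theorem gives joint normality. The bounds in Parts 2 and 3 also show that the estimated influence functions converge to the true ones in empirical mean square. Their sample covariance is therefore consistent. $\square$

*Proof of Corollary 3.* Put $e_t=r_t^\alpha e^{-\gamma'k_t}-1$. The appended moments have means $2^{-j}E\int_0^\tau a_{j,t}e_t\,dt$, and these all vanish only if $e=0$ almost everywhere. In that case (5) shows that the original moments have mean $\Theta(\alpha)$. A common zero therefore has $\alpha=\alpha_0$, and then $\gamma=\gamma_0$.

Suppose that the derivative of all the means vanishes in a direction $(v,v_\gamma)$ at the true value. The appended moments give $\pi_t(v'f)=v_\gamma'k_t$ almost everywhere, so $e$ is of second order along this direction. By (5), the derivative of the original moments is $Gv$. Hence $v=0$, and then $v_\gamma=0$.

The population moment vector thus has a unique zero and an injective derivative there. Parts 2 and 3 above apply to $(\alpha,\gamma)$, now with no estimated nuisance functions. The function $\Psi$ is smooth in $(\alpha,\gamma)$ and has mean $\beta$ at the true value, so a Taylor expansion gives the result for $\hat\beta$. $\square$

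*Proof of Corollary 4.* If $q=0$, use (A.11) and the central limit theorem in $\ell^2$. For the second claim, note that the proof of (5) does not require $q$ to be in the parametric family. Hence $\hat\Theta(0)\to\Theta(0)$ in probability. If $\Theta(0)$ were zero, the zero tilt would be balanced. Lemmas 2 and 3 would then make $q(Y_s)$ a function of $W$ for every $s<\tau$, contrary to the hypothesis. $\square$
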